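\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Ad}{Ad}

\title[An explicit zero entropy flow with the classical CLT]
{An explicit zero entropy flow with the classical central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dolgopyat, Fayad and Kanigowski that a conservative analytic flow can have zero metric entropy and satisfy the classical central limit theorem. The flow is given by trigonometric equations on $\T^2\times SL(3,\R)/\Gamma$.
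\end{abstract}

\maketitle

\section{Introduction}

Consider a flow $(F_t)$ on a compact manifold $M$ which preserves a probability measure $\zeta$ given by a volume form. We write $\zeta(A)$ for the integral of a function $A$. The following notion is taken from \cite{DDKN,DFK}.

\begin{definition}
The flow satisfies the {\em classical central limit theorem (CLT) on $C^r$} if for every real $A\in C^r(M)$ there is $\sigma^2(A)\geq0$ such that, in law with respect to $\zeta$,
$$
\frac1{\sqrt T}\int_0^T\big(A\circ F_t-\zeta(A)\big)\,dt\ \Longrightarrow\ \cN(0,\sigma^2(A))\qquad\text{as }T\to\infty,
$$
and if $\sigma^2(A)>0$ for at least one such $A$.
\end{definition}

Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN} found zero entropy systems with this property in every finite smoothness class. The first analytic example is due to Dolgopyat, Fayad and Kanigowski \cite{DFK}. This note gives a simpler proof of their theorem, with $C^2$ observables in place of $C^3$.

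\begin{Main}\label{thm:A}
There is a real analytic flow on a compact real analytic manifold which preserves a real analytic volume, has zero metric entropy, and satisfies the classical CLT on $C^2$. The variance is positive for some real analytic observable.
\end{Main}

As in the earlier works, the example is a skew product. Let $\T=\R/2\pi\Z$ and let $\mu$ be the Lebesgue probability measure on $\T^2$. Let $\Gamma$ be a cocompact lattice in $G=SL(3,\R)$ (such lattices exist by \cite{Bor}), and let $\nu$ be the Haar probability measure on $Y=G/\Gamma$.

\begin{definition}\label{def:skew}
Let $(K_t)$ be an analytic flow on $\T^2$ preserving $\mu$, and let $B:\T^2\to\mathfrak{sl}(3,\R)$ be analytic. Define $g_t(x)\in G$ by $\frac{d}{dt}g_t(x)=B(K_tx)g_t(x)$, $g_0(x)=\mathrm{Id}$, so that
\begin{equation}\label{eq:cocycle}
g_t(x)=g_{t-s}(K_sx)\,g_s(x).
\end{equation}
The {\em skew product} of the pair $(K,B)$ is $F_t(x,y)=(K_tx,\,g_t(x)y)$. It is an analytic flow on $M=\T^2\times Y$ and preserves the analytic volume $\zeta=\mu\times\nu$.
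\end{definition}

Here is the explicit form of Theorem \ref{thm:A}.

\begin{Main}\label{thm:B}
Let $(K_t)$ be the flow of the divergence free vector field $V$ on $\T^2$, where
\begin{equation}\label{eq:example}
V(x)=\begin{pmatrix}\sqrt2\,(1-\cos x_2)\\ 1-\cos x_1\end{pmatrix},
\qquad
B(x)=\begin{pmatrix}0&1&1\\0&\cos x_1&0\\0&0&-\cos x_1\end{pmatrix}.
\end{equation}
Then the skew product of $(K,B)$ has all the properties listed in Theorem \ref{thm:A}.
\end{Main}

Let us compare this with the two earlier analytic constructions. In both, $g_t(x)$ grows subexponentially, which gives zero entropy, and the hard step is to show that it seldom comes back near the identity. In \cite{DFK} the cocycle is diagonal and the base is a Kochergin flow \cite{Koch}. Returns are made rare by using about a hundred randomly placed fixed points, together with small ball estimates for singular ergodic sums.

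Colbrook and Stepaniants \cite{CS} recently added a constant unipotent drift to a scalar diagonal cocycle, with values in $PSL(2,\R)$, over a genus two flow built from a self-similar interval exchange. Their cocycle can return when the scalar ergodic integral is near its maximum at both ends of a time interval, and they count these returns using the substitution structure of the base. They obtain more than Theorem \ref{thm:A}, including zero topological entropy, an invariance principle and the CLT for the time one map. We do not recover these additions. Like the flow of \cite{DFK}, ours has positive topological entropy, carried by the fiber over a fixed point.

From \cite{DFK} we take the use of a weakly degenerate fixed point, and from \cite{CS} the unipotent drift. The new step is to couple the drift to {\em both signs} of the ergodic integral $\tau_t$ of $\cos x_1$. Then
$$
\|g_t(x)\|\geq\int_0^t\cosh\tau_s(x)\,ds,
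$$
so the cocycle remembers the largest value that $|\tau_s|$ has ever taken. One slow passage near the fixed point makes this value large, and every orbit makes such a passage. We get $\log\|g_t(x)\|\geq ct^{1/3}-C$ for {\em every} $x$ and $t\geq0$. There are no returns to count, no exceptional sets and no parameters to select.

Apart from classical facts, the only outside input is exponential mixing of all orders on $G/\Gamma$ \cite{BEG}, on which the earlier constructions also rely. Section \ref{sec:criterion} gives a criterion for the CLT and Section \ref{sec:construction} checks it for \eqref{eq:example}. The three estimates used there are proved in Section \ref{sec:proofs}. The appendices treat the variance and two facts about $\sqrt2$.

Matrices carry the operator norm. The constants $c,C>0$ may change from line to line. They may depend on the observable and on the order $k$ of a correlation, but never on the point $x$ or on time.

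\section{CLT for skew products of intermediate growth}\label{sec:criterion}

\begin{definition}
A pair $(K,B)$ as in Definition \ref{def:skew} has {\em intermediate growth} if:
\begin{enumerate}
\item[$I1$.] for every $f\in C^2(\T^2)$, $\ T^{-1/2}\int_0^T(f\circ K_t-\mu(f))\,dt\to0$ in $\mu$-probability;
\item[$I2$.] $\log\|g_t(x)\|\geq ct^{1/3}-C$ for all $x\in\T^2$ and $t\geq0$;
\item[$I3$.] $\log\|g_t(x)\|=o(t)$ as $t\to\infty$, for $\mu$-almost every $x$.
\end{enumerate}
\end{definition}

Since $C^2$ is dense in $L^2$, condition $I1$ and the mean ergodic theorem imply that $(K_t,\mu)$ is ergodic.

\begin{proposition}\label{prop:criterion}
If $(K,B)$ has intermediate growth, then its skew product has all the properties listed in Theorem \ref{thm:A}.
\end{proposition}

As in \cite{DDKN}, we freeze the base point and apply the method of cumulants in the fiber. The joint cumulant of bounded random variables $\xi_1,\dots,\xi_k$ is
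$$
\cum(\xi_1,\dots,\xi_k)=\sum_{\cP}(-1)^{|\cP|-1}(|\cP|-1)!\prod_{I\in\cP}\mathbb E\Big(\prod_{i\in I}\xi_i\Big),
$$
where $\cP$ runs over the partitions of $\{1,\dots,k\}$. It is symmetric and multilinear, and it vanishes if the variables split into two nonempty independent groups. By the method of moments, centered variables converge in law to $\cN(0,\sigma^2)$ if their variances tend to $\sigma^2$ and their cumulants of each order $k\geq3$ tend to $0$. The following estimate is proved in \S\ref{ss:cum}.

\begin{proposition}\label{prop:cum}
Assume $I2$. Let $H\in C^1(M)$ and $k\geq2$. For $x\in\T^2$, regard $\xi_t(y)=H(F_t(x,y))$ as random variables on $(Y,\nu)$. Then for all $t_1\leq\dots\leq t_k$,
$$
|\cum(\xi_{t_1},\dots,\xi_{t_k})|\leq C\exp\big(-D^{4^{-k}}\big),\qquad D=(t_k-t_1)/k.
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
{\em Entropy.} Let $V$ generate $(K_t)$. By ergodicity $V\neq0$ almost everywhere. Since $DK_t\,V(x)=V(K_tx)$, recurrence shows that one Lyapunov exponent of $(K_t)$ is zero. The other is zero because area is preserved. Trivialize $TY$ by the vector fields coming from $\mathfrak{sl}(3,\R)$. Then $DF_t$ is block triangular with diagonal blocks $DK_t$ and $\Ad g_t$, so its exponents are those of the two blocks. As $\|\Ad g\|\leq C\|g\|^3$, none of them is positive, by $I3$. Ruelle's inequality \cite{Rue} bounds the entropy by the integrated sum of the positive exponents, so $h_\zeta(F_1)=0$.

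{\em The CLT.} Write $A\in C^2(M)$ as $A(x,y)=f(x)+H(x,y)$, where $f(x)=\int A(x,y)\,d\nu(y)$. By $I1$, the term $f$ does not affect the limit law. It remains to treat $H$, which has zero mean on every fiber. Fix $x$ and let $S_T=\int_0^T\xi_t\,dt$, a centered random variable on $(Y,\nu)$.

By multilinearity and Proposition \ref{prop:cum}, the $k$-th cumulant of $S_T$ is $O(T)$. So the $k$-th cumulant of $S_T/\sqrt T$ tends to zero for $k\geq3$. To find the variance, put
\begin{equation}\label{eq:rho}
\rho(x,t)=\int_YH(x,y)H(F_t(x,y))\,d\nu(y),\qquad v(x)=\int_\R\rho(x,t)\,dt.
\end{equation}
By Proposition \ref{prop:cum} with $k=2$, $\sup_x|\rho(x,t)|$ decays faster than any power of $|t|$. Since $g_s(x)$ preserves $\nu$, we have $\nu(\xi_s\xi_{s+t})=\rho(K_sx,t)$, and therefore
$$
\nu(S_T^2)=\int_0^T\!\int_{-s}^{T-s}\rho(K_sx,t)\,dt\,ds=\int_0^Tv(K_sx)\,ds+O(1).
$$
By Birkhoff's theorem, for almost every $x$ the variance of $S_T/\sqrt T$ tends to
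\begin{equation}\label{eq:GK}
\sigma^2(H):=\mu(v)=\int_\R\zeta(H\cdot H\circ F_t)\,dt.
\end{equation}
For these $x$ we obtain $S_T/\sqrt T\Rightarrow\cN(0,\sigma^2(H))$ under $\nu$. Integrating the characteristic functions over $x$ gives the same limit under $\zeta$.

Finally, an analytic $H$ with $\sigma^2(H)>0$ is provided by Lemma \ref{lem:var} in Appendix \ref{app:var}.
\end{proof}

Theorems \ref{thm:A} and \ref{thm:B} are now reduced to the following statement.

\begin{Main}\label{thm:C}
The pair $(K,B)$ given by \eqref{eq:example} has intermediate growth.
\end{Main}

\section{Construction of a pair of intermediate growth}\label{sec:construction}

\subsection{The base flow}
The field $V$ vanishes only at the origin, and $(K_t)$ is a flow of Kochergin type. Torus flows with similar trigonometric stream functions appear in fluid mechanics, see \cite{ZPK}. What makes this one convenient is that it can be straightened by hand.

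The function $h(\theta)=\theta-\sin\theta$ induces a homeomorphism of $\T$. Put
$$
\Psi(x)=(h(x_1),h(x_2)),\qquad J(x)=h'(x_1)h'(x_2),\qquad\omega=(\sqrt2,1).
$$
Thus $\Psi$ is a homeomorphism of $\T^2$ with Jacobian $J\geq0$. Since $V=(\sqrt2\,h'(x_2),h'(x_1))$, we have $D\Psi\,V=J\omega$, that is,
\begin{equation}\label{eq:straight}
\Psi(K_tx)=\Psi(x)+\ell_t(x)\,\omega,\qquad\ell_t(x)=\int_0^tJ(K_sx)\,ds.
\end{equation}
In \S\ref{ss:dev} we deduce the following from \eqref{eq:straight}.

\begin{proposition}\label{prop:dev}
The flow $(K_t)$ satisfies $I1$.
\end{proposition}

\subsection{The cocycle}
Let
$$
\tau(x)=\cos x_1,\qquad\tau_t(x)=\int_0^t\tau(K_sx)\,ds,\qquad R_t(x)=\max_{0\leq s\leq t}|\tau_s(x)|.
$$
Differentiating in $t$ verifies that
$$
g_t=\begin{pmatrix}1&\int_0^te^{\tau_s}ds&\int_0^te^{-\tau_s}ds\\0&e^{\tau_t}&0\\0&0&e^{-\tau_t}\end{pmatrix}.
$$
The average of the two integrals gives $\|g_t\|\geq\int_0^t\cosh\tau_s\,ds$. If $t\geq1$, then $|\tau_s|\geq R_t-1$ on a subinterval of $[0,t]$ of length one, because $|\tau|\leq1$. If $t\leq1$, then $R_t\leq1\leq\|g_t\|$. Bounding each entry from above as well, we get
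\begin{equation}\label{eq:norm}
R_t-2\leq\log\|g_t\|\leq R_t+\log(5+5t)\qquad(t\geq0).
\end{equation}
So we only need to know the size of $R_t$. The lower bound is proved in \S\ref{ss:max}.

\begin{proposition}\label{prop:max}
For all $x\in\T^2$ and $t\geq0$ we have $t\leq C(1+R_t(x))^3$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Proposition \ref{prop:dev} gives $I1$, and hence ergodicity. Proposition \ref{prop:max} and \eqref{eq:norm} give $I2$. Since $\mu(\tau)=0$, Birkhoff's theorem gives $R_t=o(t)$ almost everywhere, and $I3$ follows from \eqref{eq:norm}.
\end{proof}

\section{Proofs of the three estimates}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:cum}}\label{ss:cum}
We use the theorem of Bj\"orklund, Einsiedler and Gorodnik \cite[Theorem 1.1]{BEG} in the following form. For every $m\geq2$ there are $d,\delta,C>0$ such that for all $\phi_1,\dots,\phi_m\in C^\infty(Y)$ and $\gamma_1,\dots,\gamma_m\in G$,
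\begin{equation}\label{eq:BEG}
\Big|\int_Y\prod_j\phi_j(\gamma_jy)\,d\nu-\prod_j\nu(\phi_j)\Big|\leq C\Delta^{-\delta}\prod_j\|\phi_j\|_{C^d},\qquad\Delta=\min_{i<j}\|\gamma_j\gamma_i^{-1}\|.
\end{equation}
(Their spectral gap hypothesis holds by property (T). Their Sobolev norms are dominated by $C^d$ norms since $Y$ is compact, and their distance on $G$ is compared with the logarithm of the norm in \cite[Lemma 2.1]{BEG}.)

After decreasing $\delta$, inequality \eqref{eq:BEG} holds for $C^1$ functions, with $d=1$. Indeed, mollifying at scale $\eps$ bounds its left side by $C(\eps+\eps^{-md}\Delta^{-\delta})\prod_j\|\phi_j\|_{C^1}$, and we take $\eps=\Delta^{-\delta/(md+1)}$.

We now group the times into clusters, following Bj\"orklund and Gorodnik \cite{BG}. The cumulant is bounded, so we may assume $D>1$. The $k$ intervals $[L,L^4)$ with $L=D^{4^{-j}}$, $1\leq j\leq k$, are disjoint. Hence one of them contains none of the $k-1$ gaps $t_{i+1}-t_i$. Fix this $L$, and cut $\{1,\dots,k\}$ at every gap that is at least $L^4$. The largest gap is at least $D\geq L^4$, so we get clusters $Q_1,\dots,Q_m$ with $m\geq2$. The times in one cluster differ by at most $kL$. Let $s_j$ be the first time in $Q_j$.

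Let $I\subset\{1,\dots,k\}$. By \eqref{eq:cocycle},
$$
\prod_{i\in I\cap Q_j}\xi_{t_i}(y)=\phi_j(g_{s_j}(x)y),\quad\text{where}\quad\phi_j(y)=\prod_{i\in I\cap Q_j}H\big(K_{t_i}x,\,g_{t_i-s_j}(K_{s_j}x)y\big)
$$
and an empty product equals $1$. Since $B$ is bounded, $\|\phi_j\|_{C^1}\leq Ce^{CL}$. For $i<j$, the matrix $g_{s_j}(x)g_{s_i}(x)^{-1}=g_{s_j-s_i}(K_{s_i}x)$ has norm at least $\exp(cL^{4/3}-C)$, by $I2$. So \eqref{eq:BEG} gives
$$
\Big|\nu\Big(\prod_{i\in I}\xi_{t_i}\Big)-\prod_{j=1}^m\nu\Big(\prod_{i\in I\cap Q_j}\xi_{t_i}\Big)\Big|\leq Ce^{CL-cL^{4/3}}\leq Ce^{-L}.
$$
In other words, up to $O(e^{-L})$ these moments are what they would be if the clusters were independent, in which case the cumulant would vanish. The cumulant is a fixed polynomial in these bounded moments, so it is $O(e^{-L})$. Since $L\geq D^{4^{-k}}$, we are done. \qed

\subsection{Proof of Proposition \ref{prop:dev}}\label{ss:dev}
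For $f\in C^2(\T^2)$ let $\tilde f=(f/J)\circ\Psi^{-1}$. Changing variables, we see that $\tilde f\in L^1(\mu)$ and that its Fourier coefficients are
$$
a_{m,n}=\int_{\T^2}f(x)\,e^{-imh(x_1)}e^{-inh(x_2)}\,d\mu(x).
$$
In particular $a_{0,0}=\mu(f)$. Write $\langle m\rangle=1+|m|$. We have van der Corput's bound
$$
\Big|\int_0^\theta e^{-imh(u)}\,du\Big|\leq C\langle m\rangle^{-1/3}\qquad(0\leq\theta\leq2\pi).
$$
To check it for $m\neq0$, discard the $u$ within $\eps=|m|^{-1/3}$ of $0$ or $2\pi$. On the rest, $h'\geq c\eps^2$ and $h'$ has at most two intervals of monotonicity, so integration by parts gives $C/(|m|\eps^2)=C\eps$. Using this bound and integrating by parts once in each variable, we get
$$
|a_{m,n}|\leq C\langle m\rangle^{-1/3}\langle n\rangle^{-1/3}.
$$

Consider the ergodic integral along the linear flow,
$$
E_Tf(z)=\int_0^T\big(\tilde f(z+s\omega)-\mu(f)\big)\,ds.
$$
It is an $L^1$ function of zero mean. Its other Fourier coefficients are $a_{m,n}\int_0^Te^{is\lambda}ds$, where $\lambda=m\sqrt2+n$. Since $|\int_0^Te^{is\lambda}ds|^2\leq\min(T,2/|\lambda|)^2\leq CT^{3/4}|\lambda|^{-5/4}$, Parseval's identity and Lemma \ref{lem:dioph}(a) give
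\begin{equation}\label{eq:L2}
\|E_Tf\|_{L^2(\mu)}^2\leq CT^{3/4}.
\end{equation}

It remains to undo the time change. For almost every $x$ we have $J(x)>0$, so the analytic function $t\mapsto J(K_tx)$ has isolated zeros, and $\ell_t(x)\to\infty$ by recurrence. Let $T^*$ be the time with $\ell_{T^*}(x)=T$. By \eqref{eq:straight}, the substitution $s=\ell_t(x)$ gives
$$
\int_0^{T^*}f(K_tx)\,dt=T\mu(f)+E_Tf(\Psi x).
$$
For the constant function $\mathbf 1$ this reads $T^*=T+E_T\mathbf 1(\Psi x)$. Hence
$$
\Big|\int_0^Tf(K_tx)\,dt-T\mu(f)\Big|\leq|E_Tf(\Psi x)|+\|f\|_\infty|E_T\mathbf 1(\Psi x)|.
$$
The measure $\Psi_*\mu$ is absolutely continuous with respect to $\mu$. So, by \eqref{eq:L2}, the right side divided by $\sqrt T$ tends to zero in $\mu$-probability. \qed

\subsection{Proof of Proposition \ref{prop:max}}\label{ss:max}
Put $R=1+R_t(x)$. We may assume $t\geq4R$. Let $|\cdot|$ denote the distance to the origin in $\T^2$.

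We claim that $|K_rx|>1/(5R)$ for all $r\in[0,t]$. Suppose this fails for some $r$. Since $|V(z)|\leq|z|^2$ on $\T^2$, either $x=0$ or the function $s\mapsto1/|K_sx|$ is $1$-Lipschitz. In both cases $|K_sx|\leq1$, and hence $\tau(K_sx)>1/2$, whenever $|s-r|\leq4R$. So $\tau_s$ increases by at least $2R$ on a subinterval of $[0,t]$. This contradicts $|\tau_s|<R$ and proves the claim.

The function $h$ maps $[-\pi,\pi]$ onto itself and satisfies $|h(\theta)|\geq c|\theta|^3$ there. By the claim and \eqref{eq:straight}, the segment $\Psi(x)+[0,\ell_t(x)]\,\omega$ stays at distance at least $cR^{-3}$ from the origin. Lemma \ref{lem:dioph}(b) then gives $\ell_t(x)\leq CR^3$.

On the other hand, lift the second coordinate of the orbit to a real function $x_2(s)$. It satisfies $\dot x_2=1-\tau$, so
$$
\ell_t(x)=h(x_2(t))-h(x_2(0))\geq x_2(t)-x_2(0)-2=t-\tau_t(x)-2\geq t-R-1.
$$
Comparing the two bounds gives $t\leq CR^3$. \qed

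\appendix

\section{Positivity of the variance}\label{app:var}

\begin{lemma}\label{lem:var}
If $(K,B)$ has intermediate growth, there is an analytic $H$, with zero mean on every fiber, for which \eqref{eq:GK} is positive.
\end{lemma}

\begin{proof}
Let $b\neq0$ be a real analytic function on $Y$ with $\nu(b)=0$, for instance a nonconstant eigenfunction of the Laplacian of the metric induced by a right invariant metric on $G$. Let $\rho$ be the function \eqref{eq:rho} for $H(x,y)=b(y)$. For real trigonometric polynomials $a,\tilde a$ on $\T^2$ put
$$
q(a,\tilde a)=\int_\R\zeta\big((\tilde ab)\cdot(ab)\circ F_t\big)\,dt=\int_{\T^2}\tilde a(x)\Big(\int_\R a(K_tx)\rho(x,t)\,dt\Big)d\mu(x).
$$
This bilinear form is symmetric by invariance of $\zeta$, and $q(a,a)=\sigma^2(ab)\geq0$.

Suppose that $q(a,a)=0$ for all $a$. Then $q\equiv0$ by polarization. The inner integral is continuous in $x$, so it vanishes for every $x$ and every $a$. By ergodicity there is an $x$ with a dense orbit, and then $t\mapsto K_tx$ is injective. The image of the finite signed measure $\rho(x,t)\,dt$ under this map has all its Fourier coefficients equal to zero, so it is zero. Evaluating it on the arc $\{K_tx:0\leq t\leq\eps\}$ gives $\int_0^\eps\rho(x,t)\,dt=0$ for all $\eps>0$. This contradicts $\rho(x,0)=\nu(b^2)>0$. So $H=ab$ works for some $a$.
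\end{proof}

\section{Two Diophantine estimates}

\begin{lemma}\label{lem:dioph}
(a) $\displaystyle\sum_{(m,n)\neq(0,0)}\langle m\rangle^{-2/3}\langle n\rangle^{-2/3}\,|m\sqrt2+n|^{-5/4}<\infty$.

(b) If a segment $z+[0,\ell]\,\omega$ in $\T^2$ stays at distance at least $r\in(0,1]$ from the origin, then $\ell\leq C/r$.
\end{lemma}

\begin{proof}
For $(m,n)\neq(0,0)$ we have $|2m^2-n^2|\geq1$, and hence
\begin{equation}\label{eq:bad}
|m\sqrt2+n|\geq\frac1{3\max(|m|,|n|)}.
\end{equation}

(a) Consider the terms with $N\leq\max(|m|,|n|)<2N$, and put $\lambda=m\sqrt2+n$. Those with $|\lambda|\geq N/4$ contribute at most $CN^{2/3}N^{-5/4}$. The others have $|m|,|n|\geq N/2$. By \eqref{eq:bad}, their values of $\lambda$ are at least $1/(12N)$ away from each other and from $0$. So they contribute at most $CN^{-4/3}\sum_{j\geq1}(N/j)^{5/4}\leq CN^{-1/12}$. Both bounds are summable over $N=1,2,4,\dots$

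(b) Let $N\geq1$ be an integer. Dirichlet's theorem gives coprime $p,q$ with $1\leq q\leq N$ and $|q\sqrt2-p|<1/N$. By \eqref{eq:bad}, $q\geq cN$. For $0\leq j<q$, the number $j\sqrt2$ is within $1/N$ of $jp/q$, and the latter runs over all multiples of $1/q$ modulo $1$. So $\{j\sqrt2:0\leq j<N\}$ is $C/N$-dense modulo $1$. If $\ell\geq2\pi N$, the segment crosses the circle $\T\times\{0\}$ at $N$ points of the form $u+2\pi j\sqrt2$, $0\leq j<N$. One of them is within $C/N$ of the origin, so $N\leq C/r$. Hence $\ell\leq 2\pi(C/r+1)$.
\end{proof}

\end{document}
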